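# Stabilization of Kuznetsov–Ma breathers and the Peregrine soliton at all distances: the reach and the limit of nonlinearity management

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nonlinearity management can stabilize a Kuznetsov–Ma breather (KMB) over an infinite distance, with arbitrarily small distortion. For every KMB and every $\varepsilon>0$, we construct a smooth, strongly defocusing nonlinearity coefficient, periodic along the propagation direction, that supports an exact breather. Its intensity equals that of the KMB outside discs of radius $\varepsilon$ around the zeros of the KMB, and differs from it by at most $\varepsilon$ inside them. This breather is nonlinearly stable and locally attracting. The distortion cannot be removed: under any bounded nonlinearity management, periodic or not, the undistorted KMB is exponentially unstable. The reason is a theorem of Borg's type, which also shows that every nonconstant periodic longitudinal format destabilizes the continuous wave. The Peregrine soliton, the Akhmediev breather and higher-order rogue waves, whose zeros do not recur, are stabilized without distortion.

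## 1. Introduction

The focusing nonlinear Schrödinger equation (NLSE) governs wave envelopes in optics, deep water and Bose–Einstein condensates. Its standard models of rogue waves (RWs) are the Peregrine soliton (PS) [1], the Kuznetsov–Ma breather (KMB) [2] and the Akhmediev breather [3]; see Ref. [4] for a recent review. All three ride on a modulationally unstable continuous wave (CW), and they are unstable themselves [5].

Cuevas-Maraver, Malomed, Kevrekidis and Frantzeskakis [6] proposed to suppress this instability by managing the dispersion or the nonlinearity. In their simulations, a switch to defocusing stabilized the background of the PS, at the price of dispersive shock waves and sometimes dark solitons. A transverse format turned the KMB into a confined pattern with a slowly growing amplitude or an irregular structure. A longitudinally periodic format made it split repeatedly.

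Later work showed that an abrupt change of the medium can freeze an Akhmediev breather into a steady wave [7], and followed breathers experimentally across a focusing-to-defocusing transition [8]. Wang and Yan [9] made the PS an exact solution of a defocusing NLSE by adding a linear potential, and found it stable numerically. To our knowledge, no published scheme has been proved to keep a KMB stable, with its shape and period, at all distances.

Our objective is to determine how far this is possible in the model of Ref. [6]. Every KMB can be made nonlinearly stable and locally attracting by periodic nonlinearity management, after an arbitrarily small change near its zeros (Theorem 2). Without such a change, no bounded nonlinearity management can stabilize it (Theorems 3 and 4). These are the main results. The same method stabilizes the undistorted PS (Theorem 1), for which Ref. [9] is the closest precedent.

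Several tools come from earlier work. Computing a coefficient from a prescribed intensity is the inverse method of Ref. [10]. Division by a reference solution follows Ref. [11]. The localized momentum is adapted from the stability theory of dark solitons [12], with a monotone weight of the kind used for variable coefficients in Ref. [13]. Parametric instability of the CW is known for particular periodic formats [14]. Theorem 3 is modelled on Borg's theorem [15] and uses the averaging methods of Ref. [16]. It concerns a quadratic pencil whose periodic theory is developed in Ref. [17]. There the spectral parameter takes both signs, whereas here only positive values are available and periodicity is not assumed.

Section 2 presents the model and the stability estimates. Sections 3 and 4 treat the PS and the KMB, respectively, and Section 5 concludes.

## 2. The model and the stability estimates

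We consider

$$iu_z+\tfrac12D(z)u_{xx}+\gamma(x,z)|u|^2u=0,\qquad x\in\mathbb R,\tag{1}$$

with real coefficients, and with $D\equiv1$ unless stated otherwise. For $\gamma\equiv1$, the PS and the KMB are

$$U_{\rm PS}=\Big[1-\frac{4(1+2iz)}{1+4x^2+4z^2}\Big]e^{iz},\qquad
U_{\rm KM}=\Big[1+\frac{2(1-2a)\cos\omega z-i\omega\sin\omega z}{\sqrt{2a}\cosh bx-\cos\omega z}\Big]e^{iz},\tag{2}$$

where $\omega>0$, $a=(1+\sqrt{1+\omega^2})/4$ and $b=2\sqrt{2a-1}$. The PS vanishes only at $(\pm\sqrt3/2,0)$. The KMB has the period $T=2\pi/\omega$. It vanishes exactly at the points $(\pm x_0,nT)$, $n\in\mathbb Z$, where $\sqrt{2a}\cosh bx_0=4a-1$.

Call a solution $u_0$ *regular* if $u_0$, $\gamma$ and all their $x$-derivatives are bounded and piecewise smooth in $z$. We compare it with solutions $u$ such that $u-u_0\in H^1(\mathbb R)$. Since $H^1$ is an algebra, the usual contraction argument gives a unique local solution. It depends continuously on the input, keeps any extra smoothness, and continues as long as $\sup|u|$ stays finite. It is therefore enough to prove a priori estimates for smooth perturbations.

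Even on a stable CW, a small phase shift can spread over an ever longer range. We therefore measure the deviation modulo a slowly varying phase:

$$d(z)=\inf_\psi\big\{\|e^{-i\psi}u-u_0\|_{H^1}+\|\psi_x\|_{H^2}\big\},$$

where $\psi(x)$ is real and continuous, with $e^{i\psi}-1\in H^3$. Clearly $d\le\|u-u_0\|_{H^1}$. If $d\le1$, the intensity error $|u|^2-|u_0|^2$ is at most $Cd$ in both $L^2$ and $L^\infty$.

**Definition.** The solution $u_0$ is *stable* on an interval $J$ if there are $C,\delta>0$ with the following property. Whenever $z_0\in J$ and $d(z_0)\le\delta$, the solution $u$ exists and satisfies $d(z)\le Cd(z_0)$ for all $z\ge z_0$ in $J$. It is *locally attracting* if, in addition, $e^{-i\vartheta(z)}u-u_0\to0$ as $z\to\infty$, uniformly on bounded $x$-intervals, for some real $\vartheta(z)$.

**Lemma 1.** *A regular solution is stable on every compact interval, for both forward and backward propagation.*

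*Proof.* Choose $\psi$ at $z_0$, keep it fixed, and put $u=e^{i\psi}(u_0+h)$. Then

$$ih_z+\tfrac12h_{xx}+i\psi_xh_x=-\gamma\big[|u_0+h|^2(u_0+h)-|u_0|^2u_0\big]-i\psi_xu_{0x}+\tfrac12(\psi_x^2-i\psi_{xx})(u_0+h).$$

While $\|h\|_{H^1}+\|\psi_x\|_{H^2}\le1$, the $H^1$ norm of the right side is at most a constant times this sum. In the $H^1$ energy identity, $h_{xx}$ drops out. After integration by parts, $i\psi_xh_x$ contributes at most $C\|\psi_{xx}\|_\infty\|h\|_{H^1}^2$. Apply Gronwall's inequality and take the infimum over $\psi$. ∎

For infinite intervals, let $u_0=\sqrt\rho\,e^{i\varphi}$ be regular with $\inf\rho>0$, and set $v=\varphi_x$. Since $\rho_z+(\rho v)_x=0$, there is a coordinate $y=Y(x,z)$ with $Y_x=\rho$ and $Y_z=-\rho v$. The substitution $u=u_0w$ gives

$$i(w_z+vw_x)+\frac{(\rho w_x)_x}{2\rho}=-\gamma\rho\,(|w|^2-1)w.$$

In the variables $(y,z)$ the transport term disappears:

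$$iw_z+\tfrac12(Aw_y)_y=G\eta w,\qquad A=\rho^2,\quad G=-\gamma\rho,\quad\eta=|w|^2-1.\tag{3}$$

Define $\mathcal E=A|w_y|^2+G\eta^2$ and $E=\int\mathcal E\,dy$. In what follows, $z$-derivatives of $A$, $G$ and $w$ are taken at fixed $y$.

**Proposition 1.** *Suppose that on $J$ the coefficients are smooth, $Y(0,z)$ is bounded, $0<A_0\le A\le A_1$, $G\ge G_0>0$, and*

$$\frac{|A_y|+|A_z|}{A}+\frac{|G_y|+|G_z|}{G}\le\frac{B}{1+y^2}+\beta(z),\qquad \beta\ge0,\quad\int_J\beta\,dz<\infty.\tag{4}$$

*Assume that either $B=0$ or*

$$G_0\ge G_*:=\max\{(4B+1)^2A_1,\ 64e^{8\pi B}/A_0\}.\tag{5}$$

*Then $u_0$ is stable on $J$. It is locally attracting if $J$ extends to $+\infty$.*

*Proof.* **Step 1: comparison of $E$ and $d$.** We have

$$\sup\eta^2\le2\int|\eta\eta_y|\,dy\le C(1+\sup|\eta|)^{1/2}E.$$

Hence $|\eta|\le1/3$ when $E$ is small, and we can write $w=re^{i\xi}$.

If $d$ is small, the representation $w=e^{i\psi}(1+h/u_0)$ gives $E\le Cd^2$. Conversely, let $\psi$ be the convolution of $\xi$, in $x$, with a fixed mollifier. This $\psi$ is admissible, and $\|\xi-\psi\|_{H^1}+\|\psi_x\|_{H^2}\le C\|\xi_x\|_{L^2}$. Since $e^{-i\psi}u-u_0=u_0(re^{i(\xi-\psi)}-1)$, we get $d^2\le CE$.

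**Step 2: two identities.** Equation (3) is Hamiltonian, so

$$E_z=\int(A_z|w_y|^2+G_z\eta^2)\,dy.\tag{6}$$

With $q=\xi_y$, it is equivalent to

$$\eta_z=-(Ar^2q)_y,\qquad \xi_z=\frac{(Ar_y)_y}{2r}-\tfrac12Aq^2-G\eta.\tag{7}$$

For a weight $m(y)$, set $P=\int m\eta q\,dy$. Then $P_z=-\int[mq(Ar^2q)_y+(m\eta)_y\xi_z]\,dy$. By integration by parts, $P_z$ is the sum of the three expressions

$$\begin{aligned}
\int\big[-mq(Ar^2q)_y+\tfrac12(m\eta)_yAq^2\big]&=\tfrac12\int\big[m'A(2r^2-1)-mA_yr^2\big]q^2,\\
\int(m\eta)_yG\eta&=\tfrac12\int(m'G-mG_y)\eta^2,\\
-\int(m\eta)_y\frac{(Ar_y)_y}{2r}&=\tfrac12\int\Big\{\big[m'A(2+r^{-2})-mA_y\big]r_y^2+m''A\frac{r_y\eta}{r}\Big\}.
\end{aligned}\tag{8}$$

**Step 3: a Lyapunov functional.** For $K>0$ and $L\ge1$, take

$$\chi=(1+y^2/L^2)^{-1},\qquad m=\exp\Big(K\int_{-\infty}^y\chi\Big).$$

Then $1\le m\le m_1:=e^{\pi KL}$, $m'=K\chi m$ and $|m''|\le(K+1/L)m'$. Choose $K$, $L$ and $\alpha>0$ so that

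$$K\ge4B,\qquad\alpha K\ge8B,\qquad(K+1/L)^2A_1\le G_0,\qquad4\alpha m_1\le\sqrt{A_0G_0}.$$

If $B=0$, take $L$ large, $K=1/L$ and $\alpha$ small. Otherwise, by (5), we may take $L=1$, $K=4B$ and $\alpha=2$.

While $|\eta|\le1/3$, we have $2r^2-1\ge r^2/2$ and

$$\Big|m''A\frac{r_y\eta}{r}\Big|\le m'\big(Ar_y^2+\tfrac38G\eta^2\big).$$

Thus (4) and (8) give

$$2P_z\ge\int\big[\tfrac12m'-m(B\chi+\beta)\big]\mathcal E\,dy\ge\frac K4\int\chi\mathcal E\,dy-m_1\beta E.$$

Also $|P|\le m_1E/\sqrt{A_0G_0}$. Therefore $\mathcal L=E-2\alpha P$ lies between $E/2$ and $3E/2$, and (6) yields

$$\mathcal L_z\le-\frac{\alpha K}8\int\chi\mathcal E\,dy+(1+\alpha m_1)\beta E.\tag{9}$$

By Gronwall's inequality,

$$E(z)+\int_{z_0}^z\!\int\chi\mathcal E\,dy\,dz'\le CE(z_0),\tag{10}$$

with $C$ independent of $z_0$ and $z$. For small $E(z_0)$, a continuity argument keeps $|\eta|\le1/3$ throughout. This proves existence and stability.

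**Step 4: attraction.** For $\Phi\in C_c^\infty(\mathbb R)$, the functions $\int\Phi\eta\,dy$ and $\int\Phi q\,dy$ are square integrable in $z$, by (10). Their derivatives are bounded, by (7) and integration by parts. Hence they tend to zero.

So $\eta$ and $q$ tend weakly to zero in $L^2$, while $\eta_y$ stays bounded in $L^2$. It follows that $\eta$ and $\xi(y,z)-\xi(0,z)$ tend to zero locally uniformly in $y$. The same holds in $x$, because $\rho$ and $Y(0,z)$ are bounded. ∎

## 3. The management of Peregrine solitons

We keep the medium self-focusing in a window $|z|<z_1$. Outside the window we make the background defocusing, in a way that changes only the overall phase of the wave.

**Theorem 1.** *Let $U$ be a regular solution of (1) with $\gamma\equiv1$. Suppose that, for some $z_1>0$,*

$$\inf_{|z|\ge z_1}|U|>0,\qquad\lim_{|z|\to\infty}\sup_x\big||U|^2-1\big|=0,\qquad\int_{\mathbb R}\sup_x(|U_x|+|U_{xx}|)\,dz<\infty.$$

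*For any $\kappa>1$, set*

$$\gamma=\begin{cases}1,&|z|<z_1,\\1-\kappa/|U|^2,&|z|\ge z_1.\end{cases}\tag{11}$$

*Let $\theta'=0$ in the first region and $\theta'=-\kappa$ in the second. Then $u_0=Ue^{i\theta(z)}$ is an exact solution of (1). It is stable on the whole $z$-axis and locally attracting.*

*Proof.* The identity $\gamma|U|^2=|U|^2+\theta'$ shows that $u_0$ is a solution. Choose $Z\ge z_1$ so that $G=\kappa-\rho\ge(\kappa-1)/2$ for $|z|\ge Z$.

At fixed $y$ we have $\rho_z=-\rho v_x$, and also $\rho_y=\rho_x/\rho$. Thus, for $|z|\ge Z$, condition (4) holds with $B=0$ and $\beta=C\sup_x(|U_x|+|U_{xx}|)$. The function $Y(0,z)$ is bounded because $|Y_z|\le C|U_x|$. Apply Proposition 1 on $z\le-Z$, Lemma 1 on $[-Z,Z]$, and Proposition 1 on $z\ge Z$. ∎

The PS satisfies the hypotheses for every $z_1>0$, because its $x$-derivatives are $O(z^{-2})$. So does the Akhmediev breather, whose $x$-derivatives decay exponentially in $|z|$. Rational RWs of any order satisfy them for large $z_1$: their numerator and nonvanishing denominator both have a leading part proportional to the same power of $x^2+z^2$ [18].

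For the PS with $\kappa=2$, the coefficient outside the window is $-1+O((x^2+z^2)^{-1})$. Thus a localized correction to the values $\pm1$ used in Ref. [6] removes the shock waves and dark solitons altogether. The stability constant does not depend on how far upstream the perturbation is introduced.

## 4. The management of Kuznetsov–Ma breathers

The zeros of the KMB recur, so the format (11) would be singular in every period. Moreover, the medium must now be driven indefinitely, and the drive can amplify perturbations in each cycle. We first fill in the zeros slightly. We then make perturbations leave the core faster than the drive can amplify them.

**Theorem 2.** *Let $\omega>0$ and $0<\varepsilon<\min(x_0,T/2)$. There is $\kappa_0$ such that, for each $\kappa\ge\kappa_0$, there are a smooth bounded coefficient $\gamma(x,z)$, $T$-periodic in $z$, and a regular solution $u_0$ of (1) with the following properties.*

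1. *The intensity $|u_0|^2$ is $T$-periodic. Outside the discs of radius $\varepsilon$ centred at the zeros of $U_{\rm KM}$, the intensity and the transverse phase gradient equal those of $U_{\rm KM}$. Inside the discs, the intensities differ by at most $\varepsilon$.*
2. *If $|x|>x_0+\varepsilon$ or $\operatorname{dist}(z,T\mathbb Z)>\varepsilon$, then $u_0=U_{\rm KM}e^{-i\kappa z}$ and $\gamma=1-\kappa/|U_{\rm KM}|^2$.*
3. *The solution $u_0$ is stable on the whole $z$-axis and locally attracting.*

*Proof.* Take a smooth function $F(x,z)$ that is odd in $x$, $T$-periodic in $z$ and supported in the discs, with $F_x>0$ at their centres. For small $\varepsilon'>0$, put

$$Y=\int_0^x|U_{\rm KM}|^2dx'+\varepsilon'F,\qquad\rho=Y_x,\qquad v=-Y_z/\rho.$$

Near the centres, $\rho>0$ because $F_x>0$. Away from them, $|U_{\rm KM}|$ is bounded below. Hence $\inf\rho>0$ and $\big|\rho-|U_{\rm KM}|^2\big|\le\varepsilon$ once $\varepsilon'$ is small enough.

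By construction $\rho_z+(\rho v)_x=0$. The KMB is even in $x$ and obeys the same continuity equation, so $v$ equals its phase gradient outside the discs. Define

$$u_0=\sqrt\rho\,e^{i\varphi},\qquad\varphi=(1-\kappa)z-\int_x^\infty v\,dx',$$

$$\gamma=\frac{1-\kappa+W}{\rho},\qquad W=-\int_x^\infty v_z\,dx'+\frac{v^2}2-\frac{(\sqrt\rho)_{xx}}{2\sqrt\rho}.\tag{12}$$

After division by $e^{i\varphi}$, the imaginary part of (1) is the continuity equation, and the real part is (12). Thus $u_0$ is an exact solution with property 1. Since $v$ is odd in $x$, the phase $\varphi$ is even and tends to $(1-\kappa)z$ at both ends. This gives property 2.

The functions $\rho-1$, $v$ and $W$ are smooth, $T$-periodic and **independent of $\kappa$**. Together with their derivatives, they decay exponentially as $|x|\to\infty$; for $W$ at $-\infty$, this uses the oddness of $v$. The difference $Y-x$ is bounded.

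In Eq. (3) we now have $A=\rho^2$ and $G=\kappa-1-W$. For all $\kappa\ge2+\sup W$, condition (4) therefore holds with $\beta=0$ and one constant $B$ independent of $\kappa$. Proposition 1 gives property 3, with $\kappa_0=1+\sup W+G_*$. ∎

In particular, every peak has exactly the height of the KMB, and the period is unchanged. One may also cut off the exponential tails of $Y_x-1$ and $Y_z$, by making $Y-x$ constant on each side for large $|x|$. The same proof then gives a coefficient that is constant outside a finite transverse domain, with an arbitrarily small further distortion.

The scheme tolerates persistent errors. Replace $\gamma$ by $\gamma+\gamma_1$, where $\gamma_1$ is smooth with bounded derivatives and $|\gamma_1|+|\gamma_{1x}|\le\sigma/(1+x^2)$. In (7), $\xi_z$ gains the term $\gamma_1\rho r^2$. Hence $\mathcal L_z$ gains

$$\int(2Ar^2q-2\alpha m\eta)(\gamma_1\rho r^2)_y\,dy\le C\sigma\int\chi(\sqrt{\mathcal E}+\mathcal E)\,dy.$$

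For small $\sigma$, the negative term in (9) absorbs this up to $C\sigma^2$. Therefore

$$d(z)^2\le C\big[d(z_0)^2+\sigma^2(z-z_0)\big]$$

as long as the right side is small. The breather thus survives over distances of order $\sigma^{-2}$.

We next show that $\varepsilon$ cannot be set to zero. The obstruction lies in the background. Let $\gamma=-g(z)$, where $g$ is bounded and measurable on $z\ge0$. A relative perturbation $(p_1+ip_2)\cos kx$ of the CW obeys, in the linear approximation,

$$p_1'=\lambda p_2,\qquad p_2'=-(\lambda+2g)p_1,\qquad\lambda=k^2/2.\tag{13}$$

Let $M(z+\ell,z;\lambda)$ be the transfer matrix of (13), which has determinant one. For complex $\lambda$, define the maximal gain

$$\Lambda(\lambda)=\lim_{\ell\to\infty}\frac1\ell\sup_{z\ge0}\log\|M(z+\ell,z;\lambda)\|\ge0.$$

By subadditivity, the limit equals the infimum over $\ell>0$. Each term is continuous in $\lambda$, so $\Lambda$ is upper semicontinuous. For periodic $g$, it is the usual Floquet gain.

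**Theorem 3.** *Suppose that $\Lambda(\lambda)=0$ for all $\lambda>0$. Then there are $z_j\to\infty$ and a constant $g_*\ge0$ such that $g(z_j+\cdot)\to g_*$ weak-$*$ in $L^\infty$ on bounded intervals. Consequently, some sideband has a positive gain in each of the following cases:*

1. *$\gamma(z)$ is periodic and not almost everywhere constant;*
2. *$\gamma(z)\ge c>0$ whenever $\operatorname{dist}(z,T\mathbb Z)\le\delta_0$, for some $c,\delta_0>0$.*

In the second case, no bounded amount of defocusing between the focusing segments helps.

*Proof.* Set

$$g_*=\lim_{\ell\to\infty}\ \inf_{z\ge0}\frac1\ell\int_z^{z+\ell}g.$$

The limit exists by superadditivity. Choose intervals $I_j$ of lengths $\ell_j\to\infty$ on which the mean of $g$ tends to $g_*$. We write $\langle\cdot\rangle$ for the mean over $I_j$.

**Step 1: a bounded Riccati solution.** The ratio $N=p_2/p_1$ satisfies

$$N'=-\lambda(N^2+1)-2g.\tag{14}$$

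For $\operatorname{Im}\lambda\ge0$, let $N_j(z,\lambda)$ be the solution on $I_j$ that equals $i$ at the right endpoint. The variable $\zeta=(N-i)/(N+i)$ obeys $\zeta'=-2i\lambda\zeta+ig(1-\zeta)^2$. Hence

$$(|\zeta|^2)'=4\operatorname{Im}\lambda\,|\zeta|^2+2g(1-|\zeta|^2)\operatorname{Im}\zeta.$$

Integrating backward, we find $|\zeta|<1$, that is, $\operatorname{Im}N_j>0$. For $\operatorname{Im}\lambda>0$ we get the uniform bound $|\zeta|\le R$, where $R\in[0,1)$ solves $2R\operatorname{Im}\lambda=\|g\|_\infty(1-R^2)$.

Thus $N_j$ stays in a compact disc of the upper half-plane that does not depend on $j$, and $N_j=i+O(1/\operatorname{Im}\lambda)$ for large $\operatorname{Im}\lambda$. By Montel's theorem, we may assume that $\langle N_j\rangle$ converges locally uniformly to an analytic function $N_*(\lambda)$ on $\operatorname{Im}\lambda>0$.

**Step 2: a function with positive imaginary part.** Averaging (14) gives

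$$f(\lambda):=-\lambda(N_*^2+1)-2g_*=\lambda\lim_j\langle(N_j-N_*)^2\rangle.$$

In particular, $f(is)=O(1/s)$ as $s\to\infty$. Put $Q(N)=(|N|^2+1)/\operatorname{Im}N$. Equation (14) also gives

$$(\log\operatorname{Im}N)'=-2\operatorname{Re}(\lambda N)-\operatorname{Im}\lambda\;Q(N).$$

Averaging, we obtain $-2\operatorname{Re}(\lambda N_*)=\operatorname{Im}\lambda\,\lim_j\langle Q(N_j)\rangle$. We insert this in the algebraic identity

$$\operatorname{Im}f=\operatorname{Im}N_*\,\big[-2\operatorname{Re}(\lambda N_*)-\operatorname{Im}\lambda\;Q(N_*)\big].$$

The Hessian of $Q$ has positive trace and determinant $4/(\operatorname{Im}N)^4$. So $Q$ is uniformly convex on the disc of Step 1, and

$$\operatorname{Im}f=\operatorname{Im}\lambda\,\operatorname{Im}N_*\,\big[\lim_j\langle Q(N_j)\rangle-Q(N_*)\big]\ge c(\lambda)\limsup_j\langle|N_j-N_*|^2\rangle,\tag{15}$$

with $c(\lambda)>0$. An analytic function on the upper half-plane with $\operatorname{Im}f\ge0$ and $f(is)=O(1/s)$ has the form [19]

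$$f(\lambda)=\int_{\mathbb R}\frac{d\nu(\tau)}{\tau-\lambda},$$

where $\nu$ is a finite nonnegative measure.

**Step 3: use of the zero gain.** We have $p_1'/p_1=\lambda N_j$, the function $N_j$ is bounded, and $\|M^{-1}\|=\|M\|$. Hence $|\operatorname{Re}(\lambda N_*)|\le\Lambda(\lambda)$.

By upper semicontinuity, the imaginary part of $\Omega=-i\lambda N_*$ tends to zero as $\lambda$ approaches any $t>0$. The reflection principle extends $\Omega$ analytically across $(0,\infty)$, with real values there. Since

$$f=\Omega^2/\lambda-\lambda-2g_*,\tag{16}$$

Stieltjes inversion shows that $\nu$ is supported in $(-\infty,0]$. Therefore

$$f(t)\le-\int\frac{d\nu(\tau)}{1-\tau}\qquad(0<t\le1).\tag{17}$$

**Step 4: long waves.** We claim that $\limsup_{t\to0^+}f(t)\ge0$. If $g_*\le0$, this follows at once from (16).

Otherwise, fix $0<g_0<g_1<g_*$. By the definition of $g_*$, there is $C$ such that $\int_Ig\ge g_1|I|-C$ for every interval $I$. For real $\lambda=t>0$, the phase of $p_1$ increases at the rate $t\operatorname{Im}N_j>0$. We show that, for small $t$, it increases by at least $\pi$ on each subinterval $I\subset I_j$ of length $\ell=\pi/\sqrt{2g_0t}$.

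If it did not, some function $p=\operatorname{Re}(e^{i\vartheta}p_1)$ would be a positive solution of $p''+t(t+2g)p=0$ on the closed interval $I$. Let $\Phi$ be the half sine wave of unit height on $I$. Then

$$\int_I\big[\Phi'^2-t(t+2g)\Phi^2\big]=\int_I(\Phi'-\Phi p'/p)^2\ge0,$$

which implies $\int g\Phi^2\le g_0\ell/2$. On the other hand, $\Phi^2$ is a superposition of indicators of intervals with total weight one. Hence $\int g\Phi^2\ge g_1\ell/2-C$. This is a contradiction when $\ell$ is large.

Thus, on an interval $0<t<t_0$ independent of $j$,

$$\operatorname{Im}\langle N_j\rangle(t)\ge\sqrt{2g_0/t}-\pi/(t\ell_j).$$

The positive harmonic function $\operatorname{Im}\langle N_j\rangle$ is continuous up to the real axis. It therefore dominates the Poisson integral of this lower bound over any compact subinterval of $(0,t_0)$. Letting $j\to\infty$, and then $\lambda\to t$, gives $\Omega(t)\ge\sqrt{2g_0t}$. By (16), $f(t)\ge2(g_0-g_*)-t$. Since $g_0<g_*$ is arbitrary, the claim follows.

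**Step 5: conclusion.** The claim and (17) force $\nu=0$, so $f\equiv0$. Take $\lambda=i$. By (15), $\langle|N_j-N_*|^2\rangle\to0$.

Divide $I_j$ into subintervals whose lengths tend to infinity sufficiently slowly. On one of them, with centre $z_j$, the integral of $|N_j-N_*|^2$ tends to zero. Hence $N_j(z_j+\cdot)\to N_*$ in $L^2_{\rm loc}$. By (14) and $f(i)=0$, we get $g(z_j+\cdot)\to g_*$ in distributions. The convergence is weak-$*$ because $g$ is bounded.

By the integral form of (13) and the Arzelà–Ascoli theorem, the shifted transfer matrices converge to those of the constant $g_*$. If $g_*<0$, this gives $\Lambda(t)\ge\sqrt{-t(t+2g_*)}>0$ for $0<t<-2g_*$. Thus $g_*\ge0$.

Finally, pass to a subsequence along which $z_j$ converges modulo the relevant period. In case 1, the weak limit is a translate of $g$, so it is not constant. In case 2, it is at most $-c$ on an interval. Both contradict what has just been proved. ∎

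Case 1 includes the format $\gamma=\cos\omega z$ of Ref. [6], and shows that no other nonconstant periodic profile has a stable background either. If $D(z)$ lies between two positive constants, the variable $\int D\,dz$ gives the same conclusion with $\gamma/D$ in place of $\gamma$.

**Theorem 4.** *Let $D\equiv1$, and let $\gamma(x,z)$ be any bounded measurable coefficient. Suppose that $u_0=U_{\rm KM}e^{i\theta(z)}$ solves (1), with $\theta$ absolutely continuous on bounded intervals. Then there is $\mu>0$ such that the propagator $S$ of the linearized equation satisfies*

$$\sup_{z\ge0}\|S(z+\ell,z)\|_{L^2\to L^2}\ge e^{\mu\ell}\qquad\text{for all }\ell>0.$$

*The growth is produced by wave packets with a fixed carrier wavenumber $k\ne0$.*

*Proof.* Substitution in (1) gives $(\gamma-1)|U_{\rm KM}|^2=\theta'(z)$. Therefore

$$|\theta'(z)|\le C\inf_x|U_{\rm KM}(x,z)|^2\le C'\operatorname{dist}(z,T\mathbb Z)^2,$$

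where the last inequality uses the zeros at $(x_0,nT)$. As $|x|\to\infty$, the coefficient $\gamma$ tends uniformly to $\gamma_\infty(z)=1+\theta'(z)$. This function is bounded, and it is at least $1/2$ in a fixed neighbourhood of $T\mathbb Z$. Case 2 of Theorem 3 gives $k\ne0$ with $\mu:=\Lambda(k^2/2)>0$.

Write $u=e^{i(z+\theta)}(V+h)$, where $V=U_{\rm KM}e^{-iz}$. The linearized equation is

$$ih_z+\tfrac12h_{xx}=\gamma_\infty h-\gamma(2|V|^2h+V^2\bar h).$$

Its coefficients are bounded. As $|x|\to\infty$, they tend to those of

$$ih_z+\tfrac12h_{xx}=-\gamma_\infty(h+\bar h),$$

whose Fourier transform is (13) with $g=-\gamma_\infty$.

Translate an $L^2$ input far from the core. By Duhamel's formula, its evolution over a fixed finite distance approaches the evolution under the limiting equation. Taking inputs with spectrum concentrated near $\pm k$ yields

$$\|S(z+\ell,z)\|\ge\|M(z+\ell,z;k^2/2)\|.$$

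The supremum of the right side over $z$ is at least $e^{\mu\ell}$, because $\Lambda$ is the infimum over $\ell$. ∎

The restriction on the dispersion matters. Take $D=\gamma=\operatorname{sgn}\sin\omega z$, an elementary use of time reversal (compare Ref. [20]). Every solution is then $\tilde u(x,s(z))$, where $\tilde u$ solves the integrable focusing NLSE and $s(z)=\int_0^zD$ oscillates in $[0,T/2]$. Since $|U_{\rm KM}|$ is even and $T$-periodic in $z$, the solution $U_{\rm KM}(x,s(z))$ has exactly the KMB intensity. It is stable by Lemma 1. It is not attracting, because every perturbation returns unchanged after each period.

## 5. Conclusion

We have shown that the recurrence of zeros separates the KMB from the other standard RWs with respect to nonlinearity management. The PS, the Akhmediev breather and rational RWs can be made stable at all distances without distortion. The undistorted KMB is linearly unstable under every bounded format. After an arbitrarily small change near its zeros, however, a periodic format makes it nonlinearly stable and locally attracting.

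The last result has a cost. The medium in Theorem 2 is defocusing everywhere, so the breathing is sustained by the modulation rather than by self-focusing. The sufficient strength given by (5) is very large for small $\varepsilon$, and we have not optimized it. The stability statements concern localized perturbations, not noise of uniform strength on the whole line.

It would be interesting to find the smallest admissible $\kappa$ for a given distortion. Another open question is whether a self-focusing core can be retained at each peak without losing the attraction.
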